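# A SHORT PROOF OF THE CHI-SQUARE LIMITS IN NONPARAMETRIC HETEROGENEITY TESTING

Claude

*Autonomous unpublished manuscript*

Lu, Cheng and Liu (2016) proposed penalized likelihood ratio tests of heterogeneity for a growing number of sub-populations, and stated that their null distributions are nearly Chi-square. We derive these null limits from one algebraic identity, a second moment calculation and Lindeberg's replacement method. The proof uses no empirical process theory and no limit theorem for U-statistics. It needs only four moments of the noise, and its rate condition is weaker than the original ones. It also shows that two of the three original statements need correction: the simple test requires a bias condition, which we prove to be necessary and sufficient, and the simultaneous test requires different constants.

*MSC 2010 subject classifications:* Primary 62G10, 62G08; secondary 62E20.

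**1. Introduction.** Before pooling data from many sources, one would like to know whether the sources obey the same regression law. Lu, Cheng and Liu (2016), abbreviated LCL below, studied this question in the varying coefficient model (Hastie and Tibshirani, 1993)

$$Y=g_0(X)+Z\beta_{0j}(X)+\epsilon,\qquad j=1,\ldots,s. \tag{1.1}$$

The intercept $g_0$ is shared, the slope $\beta_{0j}$ belongs to the $j$-th sub-population, and $s$ may diverge. They constructed statistics for three hypotheses:

(a) Simple test: $\beta_{0j}=\beta_0$ for a given function $\beta_0$.

(b) Pairwise test: $\beta_{0j}=\beta_{0j'}$ for a given pair $j\ne j'$.

(c) Simultaneous test: $\beta_{01}=\cdots=\beta_{0s}$.

Their main result, Theorem 4.1 in LCL, gives the three null limiting distributions. Its proof extends the functional Bahadur representation of Shang and Cheng (2013) by chaining, peeling and truncation. It then analyzes each statistic separately and checks the moment conditions of de Jong (1987). We are not aware of another proof.

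We treat the three tests together, in three steps. First, the loss is quadratic, so each likelihood ratio is exactly a squared norm plus one term containing the error of the empirical Hessian. Second, this error acts only on deterministic vectors, on linear functions of the noise, and on remainders that are already small. Second moments therefore control it. Third, the leading term is a quadratic form in a sum of independent vectors, which we replace by Gaussian vectors one at a time.

The theorem cannot be proved exactly as printed. We obtain statement (b) unchanged. Statement (a) holds if and only if a bias term is negligible, and the hypotheses of LCL do not guarantee this. The constants in statement (c) are incorrect, and we give the correct ones. We prove all three conclusions under weaker assumptions than those of LCL, and we prove that both corrections are necessary.

Several ingredients come from earlier work. The statistics and the inner product are those of LCL. Studying kernel ridge regression through the empirical covariance operator goes back to Caponnetto and De Vito (2007) and Smale and Zhou (2007), and Singh and Vijaykumar (2023) obtain a Bahadur representation in this way. The closest argument is that of Liu, Shang and Cheng (2018), for a Wald test with homogeneous data. They condition on the design, as we do, but they assume a uniform bound on the Hessian error and verify it kernel by kernel with empirical process methods. The replacement method is due to Lindeberg (1922); see Xu, Zhang and Wu (2014) and Pouzo (2014) for Gaussian comparison of quadratic forms of sample means. Finally, Wang et al. (2017) study a regression spline analogue of test (c) in another model, and their degrees of freedom contain the same factor $2(s-1)/3$ that we find.

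Section 2 sets up the function spaces, and Section 3 gives the assumptions and estimators. The theorems are stated in Section 4 and illustrated in Section 5. Appendices A–C contain their complete proofs.

**Notations:** Limits are taken as $n\to\infty$, with $s\ge2$ and the tuning parameters depending on $n$. Constants in $\lesssim$ and $\asymp$ depend only on the kernel, the law of $(X,Z,\epsilon)$ and the ball in Assumption 3.2. We write $\rightsquigarrow$ for weak convergence, $\|\cdot\|_{\rm HS}$ for the Hilbert–Schmidt norm, and $x\otimes x$ for the operator $y\mapsto\langle x,y\rangle x$. As in LCL, $T_n\overset a\sim\chi^2_{b_n}$ means that $b_n\to\infty$ and $(T_n-b_n)/\sqrt{2b_n}\rightsquigarrow N(0,1)$.

**2. Background.** This section collects the facts about kernels that we use. Assumptions 3.1 and 3.2 below are in force throughout.

2.1. *Reproducing Kernel Hilbert Space.* Let $\mathcal H$ have Mercer eigenvalues $\mu_\nu>0$ and eigenfunctions $\phi_\nu$, orthonormal under the law of $X$. Its elements are the functions $\beta=\sum_\nu a_\nu\phi_\nu$ with $\|\beta\|_{\mathcal H}^2=\sum_\nu a_\nu^2/\mu_\nu<\infty$. The number of eigenvalues, finite or not, is the rank. The eigenvalues are summable, except that finitely many may be infinite, to allow for the unpenalized directions of smoothing splines.

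Given $\lambda_1,\lambda_2>0$ and $\sigma_z^2=\mathbb EZ^2$, put

$$\gamma_1=\sum_\nu\frac1{1+\lambda_1/\mu_\nu},\qquad \gamma_2=\sum_\nu\frac1{\sigma_z^2+\lambda_2/\mu_\nu},\qquad\gamma=\gamma_1+\gamma_2 .$$

2.2. *Product Hilbert Space.* Write $U=(X,Z)$. Let $\mathbb H$ consist of the pairs $f=(g,\beta)\in\mathcal H\times\mathcal H$, regarded as functions $f(x,z)=g(x)+z\beta(x)$, with Hilbert norm

$$\|f\|^2=\mathbb Ef(U)^2+\lambda_1\|g\|_{\mathcal H}^2+\lambda_2\|\beta\|_{\mathcal H}^2 .$$

Since $Z$ is centered and independent of $X$, the subspaces $\mathbb H_1=\{(g,0)\}$ and $\mathbb H_2=\{(0,\beta)\}$ are orthogonal. We denote the projections onto them by $\Pi_1,\Pi_2$, and identify $g$ with $(g,0)$ and $\beta$ with $(0,\beta)$. The vectors

$$(1+\lambda_1/\mu_\nu)^{-1/2}(\phi_\nu,0),\qquad(\sigma_z^2+\lambda_2/\mu_\nu)^{-1/2}(0,\phi_\nu)$$

form an orthonormal basis. Let $K_u\in\mathbb H$ have as coordinates the values of these basis functions at $u$. Then

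$$\langle K_u,f\rangle=f(u),\qquad\|K_U\|^2\lesssim\gamma. \tag{2.1}$$

Put $\Sigma=\mathbb E(K_U\otimes K_U)$ and $W=I-\Sigma$. Both operators are diagonal in this basis, with eigenvalues in $[0,1]$. In particular,

$$\|Wf\|^2\le\langle f,Wf\rangle=\lambda_1\|g\|_{\mathcal H}^2+\lambda_2\|\beta\|_{\mathcal H}^2. \tag{2.2}$$

On $\mathbb H_2$ the eigenvalues of $\Sigma$ are $t_\nu=\sigma_z^2/(\sigma_z^2+\lambda_2/\mu_\nu)$. Hence, for $\beta=\sum_\nu a_\nu\phi_\nu$,

$$\|W\beta\|^2=\lambda_2\sum_\nu(1-t_\nu)\,a_\nu^2/\mu_\nu. \tag{2.3}$$

**3. Two-Step Estimation.** Sub-population $j$ supplies $n$ observations from (1.1), indexed by $I_j$. The $N=ns$ triples $(X_i,Z_i,\epsilon_i)$ are independent copies of $(X,Z,\epsilon)$. We write $f_{0j}=(g_0,\beta_{0j})$.

3.1. *Model Assumptions.* The rate condition involves the two quantities

$$\delta=\sqrt{\gamma/n},\qquad\eta=\delta+\sqrt{\lambda_1}+\sqrt{\lambda_2}.$$

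**Assumption 3.1** (Covariate and Noise). The variables $X,Z,\epsilon$ are independent, $Z$ is bounded, $\mathbb EZ=\mathbb E\epsilon=0$ and $\mathbb E\epsilon^4<\infty$. The variances $\sigma_z^2$ and $\sigma^2=\mathbb E\epsilon^2$ are positive.

**Assumption 3.2** (Eigenfunctions and Parameters). The $\phi_\nu$ are uniformly bounded, and $g_0,\beta_{01},\ldots,\beta_{0s}$ lie in a fixed ball of $\mathcal H$.

**Assumption 3.3** (Rates). $\lambda_2\to0$ and $\sqrt s\,\gamma\,\eta\to0$.

The last assumption gives

$$\gamma\gtrsim1,\qquad\eta\to0,\qquad s\gamma^3/n\to0. \tag{3.1}$$

**Remark 3.4.** These assumptions follow from those of LCL, who require sub-Gaussian noise and the following rates. Let $J(t)=\int_0^t\sqrt{\log(1+\mathcal N(y))}\,dy$, where $\mathcal N$ is the sup-norm covering number of $\{f:\|f\|_{\sup},\|g\|_{\mathcal H},\|\beta\|_{\mathcal H}\le1\}$. Put $\lambda=\min(\lambda_1,\lambda_2)$ and $r_n=\delta\log N+\sqrt{\lambda_1}+\sqrt{\lambda_2}$, and let $\xi$ be the value of $J(t)/t$ at a constant multiple of $\sqrt{\gamma\lambda}$. They assume

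$$\gamma n^{-1}(\sqrt n\,\xi+1)\,r_n\log N=o(N^{-1/2}),\qquad n\lambda_2=o(\gamma_2),\qquad\gamma_2^2=o(n), \tag{3.2}$$

$$\log(N\xi\gamma/\lambda)=o(\log^2N),\qquad r_n^{-1}J\big(r_n\sqrt{\lambda\gamma}\big)\sqrt{\gamma/(n\lambda)}\,\log N=o(1). \tag{3.3}$$

Since $\xi\ge\sqrt{\log2}$ and $r_n\gtrsim\eta$, the first condition in (3.2) gives $\sqrt s\gamma\eta\to0$. The other two give $\lambda_2\to0$. We do not need (3.3).

We have made two conventions explicit. The fixed ball is tacit in LCL, whose error bounds have constants independent of $j$. Also, their Assumption 3.1 says "pairwise independent," but their proofs use joint independence. Pairwise independence would not even give $\mathbb E(\epsilon\mid U)=0$: take $X$ uniform on $[-1,1]$, $Z$ an independent random sign, and $\epsilon=Z\operatorname{sign}(X)$.

3.2. *Estimators.* The estimators are those of LCL.

**Step 1.** For each $j$, let $\widehat f_j=(\widehat g_j,\widehat\beta_j)$ minimize

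$$\mathcal L_j(f)=\frac1{2n}\sum_{i\in I_j}\big(Y_i-f(U_i)\big)^2+\frac{\lambda_1}2\|g\|_{\mathcal H}^2+\frac{\lambda_2}2\|\beta\|_{\mathcal H}^2 .$$

**Step 2.** Estimate the shared intercept by $\bar g=s^{-1}\sum_{j=1}^s\widehat g_j$.

**4. Penalized Likelihood Ratio Theory.** We first write the three statistics in a common form, and then state their limits.

4.1. *Heterogeneity Testing.* Give the hypothesized function in (a) the dummy index $0$, by setting $\widehat\beta_0=\beta_0$. For a set $\Gamma$ of $q$ ordered pairs, define

$$D=\sum_{(j,k)\in\Gamma}D_{jk},\qquad D_{jk}=2n\big\{\mathcal L_j(\bar g,\widehat\beta_k)-\mathcal L_j(\bar g,\widehat\beta_j)\big\}.$$

Let $M$ be the symmetric $s\times s$ matrix with $x^TMx=\sum_\Gamma(x_j-x_k)^2$, where $x_0=0$. The statistics of LCL are $-D/(2n)$ for the following sets.

| Test | $-D/(2n)$ | $\Gamma$ | $\operatorname{tr}M$ | $\operatorname{tr}M^2$ |
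|---|---|---|---|---|
| (a) | $\mathrm{PLRT}$ | $\{(j,0)\}$ | $1$ | $1$ |
| (b) | $\mathrm{PLRT}^{(j,j')}$ | $\{(j,j'),(j',j)\}$ | $4$ | $16$ |
| (c) | $\mathrm{PLRT}^s$ | $\{(j,j+1):1\le j<s\}$ | $2s-2$ | $6s-8$ |

In each case an index occurs in at most two pairs, so the eigenvalues of $M$ lie in $[0,4]$. Also $q\le s$ and $\operatorname{tr}M\asymp\operatorname{tr}M^2\asymp q$. Put

$$m=\sum_\nu t_\nu,\qquad v=\sum_\nu t_\nu^2,\qquad r_T=\frac m{\sigma^2v},\qquad u_n=\frac{m^2}v .$$

These are the constants $r_T,u_n$ of LCL, once the misprint $h$ in their $\rho_T^2$ is read as $h_2=1/\gamma_2$, as in their proofs.

We have $v\le u_n\le\text{rank}$, and each $t_\nu\to1$. Thus $u_n$ and $v$ both tend to the rank. The degrees of freedom below therefore diverge whenever the rank is infinite, and in (c) also whenever $s\to\infty$.

**Theorem 4.1.** *Let Assumptions 3.1–3.3 hold. In each part, suppose that the null hypothesis is true and that the stated degrees of freedom diverge.*

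(a) *Put $B_0=n\|W\beta_0\|^2$. Then*

$$-2nr_T\cdot\mathrm{PLRT}\overset a\sim\chi^2_{u_n}\quad\text{if and only if}\quad B_0=o(\sqrt v).$$

*Under the weaker condition $B_0=o(v)$, we have $-2nr_T\cdot\mathrm{PLRT}-r_TB_0\overset a\sim\chi^2_{u_n}$.*

(b) *We have*

$$-\tfrac12nr_T\cdot\mathrm{PLRT}^{(j,j')}\overset a\sim\chi^2_{u_n}.$$

(c) *We have*

$$-\frac{2(s-1)}{3s-4}\,nr_T\cdot\mathrm{PLRT}^s\overset a\sim\chi^2_{\widetilde u},\qquad\widetilde u=\frac{2(s-1)^2}{3s-4}\,u_n .$$

*If $s\to\infty$, this can be written as $-\frac23nr_T\cdot\mathrm{PLRT}^s\overset a\sim\chi^2_{2(s-1)u_n/3}$.*

The same proof gives the power. Put $\beta_j^*=\Sigma\beta_{0j}$ for $j\ge1$ and $\beta_0^*=\beta_0$, and define

$$\theta_{jk}=\beta_k^*-\beta_j^*,\qquad B=n\sum_\Gamma\|\theta_{jk}\|^2,\qquad\tau^2=2\sigma^4v\operatorname{tr}M^2\asymp qv .$$

**Theorem 4.2.** *Let Assumptions 3.1–3.3 hold, whether or not the null hypothesis is true. If $\tau\to\infty$ and $B/\tau\to\kappa<\infty$, then*

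$$(D-\sigma^2m\operatorname{tr}M)/\tau\rightsquigarrow N(\kappa,1).$$

*If $\tau\to\infty$ and $B/\tau\to\infty$, the left side tends to infinity in probability.*

**Remark 4.3.** LCL state (a) without a condition on $B_0$. Section 5.2 gives an example that satisfies all their hypotheses and violates this condition. By (2.3) and dominated convergence, $B_0=o(n\lambda_2)$ for fixed $\beta_0$. The condition thus holds when $n\lambda_2\lesssim\sqrt v$, which covers the tuning they recommend. Their assumption $n\lambda_2=o(\gamma_2)$ gives the recentered limit whenever $v\asymp\gamma_2$. The same recentering appears in Shang and Cheng (2013).

**Remark 4.4.** For (c), LCL state that $-\frac43nr_T\cdot\mathrm{PLRT}^s\overset a\sim\chi^2_{4su_n/3}$. Let $\zeta_n\rightsquigarrow N(0,1)$ be the standardized statistic of Theorem 4.1(c). Direct substitution gives

$$\frac{-\frac43nr_T\cdot\mathrm{PLRT}^s-\frac43su_n}{\sqrt{8su_n/3}}=\sqrt{2-\frac8{3s}}\;\zeta_n-\sqrt{\frac{2u_n}{3s}} .$$

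For integers $s\ge2$, the coefficient of $\zeta_n$ is bounded away from one, so the limit is never standard normal. When $u_n=o(s)$, the limit is $N(0,2)$. The discrepancy in variance arises in their Appendix C.1.2. Two observations from the same interior sub-population occur together in two terms of the statistic, but are counted there only once.

**5. Examples.** The first example illustrates Assumption 3.3, and the second shows that the bias condition cannot be omitted.

5.1. *Smoothing Spline Regression.* Take periodic splines of order $p\ge2$ with uniform design, so that $\mu_\nu\asymp\nu^{-2p}$ for $\nu\ge1$. Let $\lambda_1=\lambda_2\asymp n^{-4p/(4p+1)}$. Then $\gamma\asymp v\asymp n^{2/(4p+1)}$ and $n\lambda_2\asymp\sqrt v$. Assumption 3.3 becomes $s=o(n^{(4p-5)/(4p+1)})$. In this range all three limits hold, with no recentering in (a) for fixed $\beta_0$.

5.2. *Exponentially Decaying Kernel.* Let $X$ be uniform on $[0,1]$, $Z$ a random sign and $\epsilon$ standard normal. Take the cosine basis $\{\phi_\nu\}_{\nu\ge0}$ with $\mu_\nu=e^{-\nu}$. With $L=\log n$, choose

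$$\lambda_1=\lambda_2=L^{3/4}/n,\qquad s=\lfloor\sqrt n\rfloor,\qquad g_0=0,\qquad\beta_{0j}=\beta_0=\sum_{\nu\ge1}\nu^{-9/16}\sqrt{\mu_\nu}\,\phi_\nu .$$

Then $\beta_0\in\mathcal H$ and $\gamma\asymp\gamma_2\asymp v\asymp L$.

Keeping $O(\log(e/t))$ coefficients and rounding them shows that $\log\mathcal N(t)\lesssim\log^2(e/t)$ for $t\le1$. Hence $J(t)\lesssim t\log(e/t)$ and $\xi\lesssim L$. Also $r_n\asymp L^{3/2}/\sqrt n$, and (3.2)–(3.3) follow by substitution. The complexity assumption of LCL asks for a non-increasing bound on $J(at)/t$, and it holds because $J$ is finite and concave. All their hypotheses are thus satisfied.

However, $t_\nu\le1/2$ for $\nu\ge L$, so (2.3) gives

$$B_0\gtrsim L^{3/4}\sum_{\nu\ge L}\nu^{-9/8}\asymp L^{5/8}.$$

Thus $B_0/\sqrt v\to\infty$. By Theorem 4.2, the uncorrected simple test rejects the true null hypothesis with probability tending to one.

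## APPENDIX A: PROOFS FOR HYPOTHESIS TESTS

Assumptions 3.1–3.3 hold throughout the appendices. Write $K_i=K_{U_i}$, and define

$$S_j=\frac1n\sum_{i\in I_j}\epsilon_iK_i,\qquad S_0=0,\qquad Q=n\sum_\Gamma\|\Pi_2(S_k-S_j)\|^2 .$$

The first lemma identifies $Q$ as the leading term, and the second gives its limit. They are proved in Appendices B and C.

**Lemma A.1.** $D=Q+B+O_P(\delta B+\sqrt B)+o_P(\sqrt q)$.

**Lemma A.2.** *If $\tau\to\infty$, then $(Q-\sigma^2m\operatorname{tr}M)/\tau\rightsquigarrow N(0,1)$.*

**A.1. Proofs of Theorems 4.1 and 4.2.** Suppose $\tau\to\infty$. We have $\delta\to0$, $\sqrt q\lesssim\tau$ and $\sqrt B/\tau\le\tau^{-1/2}(1+B/\tau)$. The two lemmas therefore give

$$\frac{D-\sigma^2m\operatorname{tr}M}\tau=\frac{Q-\sigma^2m\operatorname{tr}M}\tau+\frac B\tau+o_P\Big(1+\frac B\tau\Big), \tag{A.1}$$

where the first term on the right converges to $N(0,1)$. This proves Theorem 4.2.

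For Theorem 4.1, set

$$c_n=r_T\frac{\operatorname{tr}M}{\operatorname{tr}M^2},\qquad b_n=u_n\frac{(\operatorname{tr}M)^2}{\operatorname{tr}M^2}.$$

The left side of (A.1) equals $(c_nD-b_n)/\sqrt{2b_n}$, and the table in Section 4.1 gives the stated multipliers and degrees of freedom. Since $u_n$ and $v$ have the same limit, $b_n\to\infty$ is equivalent to $\tau\to\infty$.

Under the null hypothesis of (b) or (c) we have $B=0$, which proves these parts. For the second form of (c), multiply the statistic and its degrees of freedom by $(3s-4)/(3s-3)$, which tends to one.

Under the null hypothesis of (a), $\theta_{j0}=W\beta_0$, so $B=B_0$. Applying Theorem 4.2 along subsequences on which $B_0/\tau$ converges in $[0,\infty]$ proves the equivalence. Finally, if $B_0=o(v)$, then $\sqrt{B_0}=o(\tau)$ and $\delta B_0\lesssim\delta\gamma\to0$ by (3.1). The two lemmas then give the recentered limit. □

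## APPENDIX B: THE REMAINDER TERM

Put $\widehat\Sigma_j=n^{-1}\sum_{i\in I_j}K_i\otimes K_i$ and $\Delta_j=\widehat\Sigma_j-\Sigma$. The loss $\mathcal L_j$ is quadratic, with Hessian $\widehat\Sigma_j+W=I+\Delta_j$ and with gradient $Wf_{0j}-S_j$ at $f_{0j}$. Its normal equation is $(I+\Delta_j)(\widehat f_j-f_{0j})=S_j-Wf_{0j}$. Equivalently,

$$\widehat f_j=\Sigma f_{0j}+e_j,\qquad e_j=S_j+R_j,\qquad(I+\Delta_j)R_j=-\Delta_j(S_j-Wf_{0j}). \tag{B.1}$$

Set $e_0=R_0=0$. We work on the event

$$\Omega=\Big\{\max_j\|\Delta_j\|_{\rm HS}\le\tfrac12\Big\},$$

which depends only on the covariates. For a random vector $x$, write $[\![x]\!]=\{\mathbb E(\|x\|^2\mathbf 1_\Omega)\}^{1/2}$.

**Lemma B.1.** *We have $\mathbb P(\Omega)\to1$. For all $j,k$, every deterministic $x\in\mathbb H$ and every $\Pi\in\{I,\Pi_1,\Pi_2\}$,*

$$[\![S_k]\!]\lesssim\delta,\qquad[\![\Delta_jx]\!]\lesssim\delta\|x\|,\qquad[\![R_k]\!]\lesssim\delta\eta,\qquad[\![\Delta_j\Pi e_k]\!]\lesssim\delta\eta .$$

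PROOF. Each of $S_k$, $\Delta_jx$ and $\Delta_j$ is a centered average of $n$ independent terms in a Hilbert space. By (2.1) and $\mathbb E\langle K_U,x\rangle^2\le\|x\|^2$,

$$\mathbb E\|S_k\|^2\lesssim\frac\gamma n,\qquad\mathbb E\|\Delta_jx\|^2\le\frac{\mathbb E\{\|K_U\|^2\langle K_U,x\rangle^2\}}n\lesssim\frac\gamma n\|x\|^2,\qquad\mathbb E\|\Delta_j\|_{\rm HS}^2\le\frac{\mathbb E\|K_U\|^4}n\lesssim\frac{\gamma^2}n .$$

This proves the first two bounds. Markov's inequality and (3.1) give $\mathbb P(\Omega^c)\lesssim s\gamma^2/n\to0$.

Given all the covariates, $S_k$ is centered with covariance $\sigma^2\widehat\Sigma_k/n$. On $\Omega$ this covariance has operator norm at most $3\sigma^2/(2n)$. Hence, whether or not $j=k$,

$$[\![\Delta_j\Pi S_k]\!]^2\le\frac{3\sigma^2}{2n}\,\mathbb E\|\Delta_j\|_{\rm HS}^2\lesssim\delta^4 .$$

On $\Omega$, the operator $(I+\Delta_k)^{-1}$ has norm at most $2$. Also $\|Wf_{0k}\|\lesssim\eta$ by (2.2). Thus (B.1) gives $[\![R_k]\!]\lesssim\delta^2+\delta\eta\lesssim\delta\eta$. Finally,

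$$[\![\Delta_j\Pi e_k]\!]\le[\![\Delta_j\Pi S_k]\!]+\tfrac12[\![R_k]\!]\lesssim\delta\eta .\qquad\square$$

**B.1. Proof of Lemma A.1.** Fix $(j,k)\in\Gamma$ and write $\theta=\theta_{jk}$. By (B.1), and because the intercept is shared,

$$a:=\bar g-\widehat g_j=\frac1s\sum_{l=1}^s\Pi_1(e_l-e_j),\qquad d:=\widehat\beta_k-\widehat\beta_j=\theta+\Pi_2(e_k-e_j).$$

Since $\widehat f_j$ minimizes a quadratic function,

$$2\{\mathcal L_j(\widehat f_j+x)-\mathcal L_j(\widehat f_j)\}=\langle x,(I+\Delta_j)x\rangle\qquad\text{for all }x\in\mathbb H.$$

Take $x=a+d$ and $x=a$, subtract, and use $a\perp d$. This gives the exact identity

$$D_{jk}=n\|d\|^2+n\langle d,\Delta_j(d+2a)\rangle. \tag{B.2}$$

Put $d_0=\theta+\Pi_2(S_k-S_j)$. Lemma B.1 and the triangle inequality give

$$[\![d]\!]+[\![d_0]\!]\lesssim\|\theta\|+\delta,\qquad[\![d-d_0]\!]\lesssim\delta\eta,\qquad[\![\Delta_j(d+2a)]\!]\lesssim\delta(\|\theta\|+\eta).$$

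Applying the Cauchy–Schwarz inequality to (B.2), we obtain

$$\mathbb E\big\{\big|D_{jk}-n\|d_0\|^2\big|\mathbf 1_\Omega\big\}\lesssim n\delta(\|\theta\|+\delta)(\|\theta\|+\eta)\lesssim n\delta\|\theta\|^2+\eta\sqrt{n\gamma}\,\|\theta\|+\gamma\eta .$$

The sum of the right side over $\Gamma$ is at most $\delta B+\eta\sqrt{q\gamma B}+q\gamma\eta$. As $q\le s$, Assumption 3.3 makes this $O(\delta B+\sqrt B)+o(\sqrt q)$.

It remains to expand

$$n\sum_\Gamma\|d_0\|^2=Q+B+2n\sum_\Gamma\langle\theta_{jk},S_k-S_j\rangle .$$

The last sum equals $\sum_{l=1}^s\langle y_l,S_l\rangle$, where each $y_l$ is a signed sum of at most two of the $\theta_{jk}$, and $\sum_l\|y_l\|^2\le4B/n$. The $S_l$ are independent and centered, with covariance $\sigma^2\Sigma/n$. The cross term therefore has mean zero and variance at most $16\sigma^2B$. Markov's inequality and $\mathbb P(\Omega)\to1$ finish the proof. □

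## APPENDIX C: THE LEADING TERM

**C.1. Proof of Lemma A.2.** For $i\in I_j$, let $V_i\in\mathbb H_2^s$ have $n^{-1/2}\epsilon_i\Pi_2K_i$ in its $j$-th block and zero elsewhere. With $M$ acting on blocks,

$$Q=\langle T,MT\rangle,\qquad T=\sum_{i=1}^NV_i .$$

Let $V_i'$ be independent centered Gaussian vectors, independent of the data, with the same covariances as the $V_i$. Define $T'$ and $Q'$ from them in the same way. Fix a real $\omega$, on which constants may now depend.

*The Gaussian form.* The blocks of $T'$ are independent, with covariance $\sigma^2\Sigma$ restricted to $\mathbb H_2$. Diagonalizing $M$ and $\Sigma$ shows that $Q'$ is a sum of independent $\chi_1^2$ variables with weights $w=\sigma^2\ell t_\nu$, where $\ell$ runs through the eigenvalues of $M$. These weights satisfy

$$0\le w\le4\sigma^2,\qquad\sum w=\sigma^2m\operatorname{tr}M,\qquad2\sum w^2=\tau^2 .$$

The logarithm of the characteristic function of $(Q'-\sum w)/\tau$ is therefore

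$$\sum\Big\{-\frac12\log\Big(1-\frac{2\mathrm i\omega w}\tau\Big)-\frac{\mathrm i\omega w}\tau\Big\}=-\frac{\omega^2}2+O(\tau^{-1}).$$

It now suffices to show that $\mathbb EF(T)-\mathbb EF(T')\to0$, where $F(x)=\exp(\mathrm i\omega\langle x,Mx\rangle/\tau)$.

*Moment bounds.* Let $V$ be $V_i$ or $V_i'$, and let $x$ be deterministic. Then

$$\mathbb E\|V\|^4\lesssim\delta^4,\qquad\mathbb E\langle V,x\rangle^4\lesssim\delta^2\|x\|^2\,\mathbb E\langle V,x\rangle^2,\qquad\sum_l\mathbb E\langle V_l,x\rangle^2\le\sigma^2\|x\|^2 .$$

For $V_i$, the first two bounds follow from (2.1) and $\mathbb E\epsilon^4<\infty$. For $V_i'$, they hold because Gaussian fourth moments are at most three times the squared second moments. The third bound holds because $\Sigma\le I$.

Put $H=\sum_{l<i}V_l'+\sum_{l>i}V_l$. Independent centered scalars satisfy $\mathbb E(\sum y_l)^4\le3(\sum\mathbb Ey_l^2)^2+\sum\mathbb Ey_l^4$, so $\mathbb E\langle H,x\rangle^4\lesssim\|x\|^4$. Since $H$ is independent of $V$ and $M$ has norm at most $4$,

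$$\mathbb E\langle H,MV\rangle^4\lesssim\delta^4,\qquad\mathbb E\langle V,MV\rangle^2\lesssim\delta^4. \tag{C.1}$$

*Replacement.* We have $F(H+V)=F(H)e^{\mathrm i(\alpha_1+\alpha_2)}$, where

$$\alpha_1=2\omega\langle H,MV\rangle/\tau,\qquad\alpha_2=\omega\langle V,MV\rangle/\tau .$$

Taylor's formula gives

$$\big|e^{\mathrm i(\alpha_1+\alpha_2)}-\big(1+\mathrm i\alpha_1-\tfrac12\alpha_1^2+\mathrm i\alpha_2\big)\big|\le|\alpha_1|^3+|\alpha_1\alpha_2|+\alpha_2^2 .$$

The polynomial in parentheses has degree two in $V$. Given $H$, it therefore has the same expectation for $V=V_i$ as for $V=V_i'$. By (C.1) and Hölder's inequality, the right side has expectation $O(\delta^3/\tau^2)$. As $|F|=1$,

$$|\mathbb EF(H+V_i)-\mathbb EF(H+V_i')|\lesssim\delta^3/\tau^2 .$$

This difference vanishes unless observation $i$ belongs to a sub-population occurring in $\Gamma$, and there are at most $2qn$ such observations. Summing over $i$, and using $\tau^2\gtrsim q$ and (3.1), we conclude that

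$$|\mathbb EF(T)-\mathbb EF(T')|\lesssim n\delta^3=\sqrt{\gamma^3/n}\to0 .\qquad\square$$
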